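\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\f}{\varphi}

\begin{document}

\title[The Vitali-Hahn-Saks Theorem for finite $W^*$-algebras]
{An elementary proof that the Vitali-Hahn-Saks Theorem characterizes
finite $W^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chetcuti and Hamhalter proved that the Vitali-Hahn-Saks Theorem is
valid for vector measures on every finite von Neumann algebra, and
false for scalar measures on every infinite one. A short proof is
given in which the theory of weakly compact subsets of the predual is
replaced by one operator inequality and an interchange of two limits.
\end{abstract}

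\maketitle

\section{Introduction and Preliminaries}

The Vitali-Hahn-Saks Theorem turns compactness into uniformity. If a
family of measures is relatively compact for setwise convergence, and
each member is absolutely continuous with respect to a positive
measure $\psi$, then the absolute continuity is uniform over the
family.

Versions for von Neumann algebras go back to Umegaki \cite{Umegaki},
Aarnes \cite{Aarnes} and Akemann \cite{Akemann}. Chetcuti and
Hamhalter treated vector measures with a faithful $\psi$ in
\cite{CH1}. In \cite[2.1--2.3]{CH2} they showed that the theorem holds
for all $\psi$ exactly when the algebra is finite. This is the result
we prove here, for arbitrary von Neumann algebras and arbitrary
locally convex range spaces.

The proof for finite algebras in \cite{CH2} quotes its main step: on
bounded subsets of a finite algebra the strong and the Mackey
topologies agree. This is a theorem of Sakai \cite{Sakai}, extended by
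Akemann \cite{Akemann} to the strong$^*$ topology of any von Neumann
algebra. Its standard proof \cite[Section III.5]{Takesaki} passes
through the Eberlein-\v{S}mulian Theorem, a complete metric on the
unit ball of a $\sigma$-finite corner, the Baire Category Theorem,
estimates for spectral projections, and the construction of a control
functional. For vector measures, \cite{CH2} also quotes a compactness
theorem from \cite{CH1}.

None of these tools is used below. Our contribution is the direct
proof of Lemma~\ref{lemma}, which is the case of Akemann's theorem
that the problem calls for. It rests on the observation that
\[
(1-|x|)\,b\,(1-|x|)\pm x
\]
is a self-adjoint contraction whenever $b$ and $x$ are. The other
steps are short enough to be carried out in full.

Several ideas are borrowed. Making room in a given element for a small
perturbation is the device of Saks's category proof \cite{Saks} and of
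its noncommutative descendants, where it is done with projections. The
interchange of limits is the easy half of Grothendieck's double limit
criterion \cite{Grothendieck}. From \cite{CH2} we keep the removal of
the corner on which $\psi$ vanishes, the passage to scalar measures
through a polar set, and the counterexample for infinite algebras.

We now fix the terminology. Let $M$ be a von Neumann algebra on a
Hilbert space $\mathcal H$, with predual $M_*$ and positive normal
functionals $M_*^+$. For a complex locally convex space $X$, let
$B_{ca}(M,X)$ be the space of bounded linear maps $T\colon M\to X$
such that $T(\sum p_i)=\sum Tp_i$ for every orthogonal family of
projections $(p_i)$. We give it the topology of pointwise convergence
on $M$, and relative compactness refers to this space. A bounded
functional is completely additive exactly when it is normal
\cite[Corollary III.3.11]{Takesaki}, so $B_{ca}(M,\mathbb C)$ is $M_*$
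with its weak topology.

Let $K\subset B_{ca}(M,X)$ and $\psi\in M_*^+$. We write $K\ll_u\psi$
(\emph{uniform absolute continuity}) if to each neighbourhood $U$ of
$0$ in $X$ there corresponds $\delta>0$ such that $Tp\in U$ for all
$T\in K$ and all projections $p$ with $\psi(p)<\delta$. We write
$K\ll_p\psi$ (\emph{pointwise absolute continuity}) if
$\{T\}\ll_u\psi$ for each $T\in K$.

The following textbook facts will be used. The set
\[
B=\{b\in M : b=b^*,\ -1\le b\le 1\}
\]
is weak$^*$ compact, and strong convergence in $B$ implies weak$^*$
convergence. Each $\psi\in M_*^+$ has a support projection $s$: one
has $\psi(x)=\psi(sxs)$ for all $x\in M$, and $\psi$ is faithful on
$sMs$. The algebra $M$ is \emph{finite} if every isometry in $M$ is
unitary. In that case a positive element annihilated by all finite
normal traces is zero, because the centre-valued trace is faithful and
normal \cite[Theorem 8.2.8]{KR}.

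\section{Results}

We begin with a lemma that holds in every von Neumann algebra.

\begin{lemma}\label{lemma}
Let $(\f_n)$ be a sequence in a weakly compact set $C\subset M_*$, and
let $(x_n)$ be a sequence in $B$ tending strongly to $0$. Then
$\f_n(x_n)\to0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence and rescaling $C$, we have
$|\f_n(x_n)|>2$ for all $n$. Let $\f$ be a weak cluster point of
$(\f_n)$. Since $\f(x_n)\to0$, we may translate $C$ and the $\f_n$ by
$-\f$ and drop finitely many terms to arrange that
\[
|\f_n(x_n)|>1 \text{ for all } n,
\quad\text{and $0$ is a weak cluster point of $(\f_n)$.}
\]

For $b\in B$ consider the two self-adjoint elements
\[
(1-|x_n|)\,b\,(1-|x_n|)\pm x_n .
\]
They belong to $B$, since they and their negatives are bounded above
by $(1-|x_n|)^2+|x_n|\le1$. They tend strongly to $b$, since
$\|\,|x_n|\xi\|=\|x_n\xi\|\to0$ for $\xi\in\mathcal H$. Their
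difference is $2x_n$, so $|\f_n|$ exceeds $1$ at one of them, which we
call $R_n(b)$. Thus
\begin{equation}\label{move}
R_n(b)\in B,\qquad R_n(b)\to b\ \text{ weak}^*,\qquad
|\f_n(R_n(b))|>1 .
\end{equation}

Starting from $b_0=0$, we choose $b_k\in B$ and $\theta_k\in C$ for
$k\ge1$ so that
\begin{equation}\label{array}
|\theta_j(b_k)|>1\ \text{ if } j\le k,\qquad
|\theta_j(b_k)|<\tfrac12\ \text{ if } j>k .
\end{equation}
Assume that this has been done for all indices below $k$. By
\eqref{move}, every large $n$ satisfies $|\theta_j(R_n(b_{k-1}))|>1$
for $1\le j<k$. As $0$ is a cluster point, infinitely many $n$ satisfy
$|\f_n(b_i)|<\frac12$ for $0\le i<k$. Take an $n$ with both properties
and put $\theta_k=\f_n$ and $b_k=R_n(b_{k-1})$. The remaining
inequality $|\theta_k(b_k)|>1$ is part of \eqref{move}.

Let $b\in B$ be a weak$^*$ cluster point of $(b_k)$, and let
$\theta\in C$ be a weak cluster point of $(\theta_j)$. The first half
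of \eqref{array} gives $|\theta_j(b)|\ge1$ for all $j$, and hence
$|\theta(b)|\ge1$. The second half gives $|\theta(b_k)|\le\frac12$ for
all $k$, and hence $|\theta(b)|\le\frac12$, because $\theta$ is
normal. This is a contradiction.
\end{proof}

\begin{theorem}\label{finite}
Suppose that $M$ is finite, $X$ is a locally convex space, and
$\psi\in M_*^+$. Then every relatively compact set
$K\subset B_{ca}(M,X)$ with $K\ll_p\psi$ satisfies $K\ll_u\psi$.
\end{theorem}

\begin{proof}
Let $q$ be a continuous seminorm on $X$, let $T_n\in K$, and let $p_n$
be projections with $\psi(p_n)\to0$. It suffices to show that
$q(T_np_n)\to0$.

Let $s$ be the support of $\psi$, let $t=1-s$, and put
\[
x_n=p_n-tp_nt=sp_n+tp_ns .
\]
As a difference of two positive contractions, $x_n$ lies in $B$. Every
weak$^*$ cluster point of $(sp_ns)$ is a positive element of $sMs$
annihilated by $\psi$, and so is zero. By compactness, $sp_ns\to0$
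weak$^*$. For each finite normal trace $\tau$ we therefore have
\[
\tau(x_n^*x_n)=\tau(p_nsp_n)+\tau(sp_ntp_ns)\le2\,\tau(sp_ns)\to0 .
\]
So every weak$^*$ cluster point of $(x_n^*x_n)$ is a positive element
annihilated by all such $\tau$, and is zero because $M$ is finite.
Hence $x_n^*x_n\to0$ weak$^*$, and $x_n\to0$ strongly.

Let $L\subset B_{ca}(M,X)$ be a compact set containing $K$. The set
$F$ of linear functionals $f$ on $X$ with $|f|\le q$ is compact for
pointwise convergence, by Tychonoff's Theorem. For $f,f'\in F$,
$T,T'\in L$ and $x\in M$,
\[
|f'(T'x)-f(Tx)|\le q(T'x-Tx)+|(f'-f)(Tx)| .
\]
Thus $(f,T)\mapsto f\circ T$ is continuous from $F\times L$ to $M_*$
with the weak topology, and its range $C$ is weakly compact.

By the Hahn-Banach Theorem choose $f_n\in F$ with
$f_n(T_np_n)=q(T_np_n)$, and let $\f_n=f_n\circ T_n\in C$. Every
projection $e\le t$ has $\psi(e)=0$, so $K\ll_p\psi$ gives
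$\f_n(e)=0$. These projections span a norm dense subspace of $tMt$,
whence $\f_n(tp_nt)=0$. Lemma~\ref{lemma} now yields
\[
q(T_np_n)=\f_n(p_n)=\f_n(x_n)\to0 . \qedhere
\]
\end{proof}

For the converse we use the example of \cite[Proposition 2.2]{CH2}. We
build it from the powers of one isometry, so that no structure theory
of infinite algebras is required.

\begin{proposition}\label{infinite}
If $M$ is not finite, there are a normal state $\psi$ and a weakly
null sequence $(\f_n)$ in $M_*$ such that $K=\{\f_n:n\ge1\}$ satisfies
$K\ll_p\psi$ but not $K\ll_u\psi$.
\end{proposition}

\begin{proof}
Take an isometry $v\in M$ with $e=1-vv^*\ne0$, and a unit vector
$\xi_0\in e\mathcal H$. Since $ev=0=v^*e$, the vectors
$\xi_n=v^n\xi_0$, $n\ge0$, are orthonormal. Define
\[
\psi(x)=\sum_{k\ge1}2^{-k}(x\xi_k,\xi_k),\qquad
\f_n(x)=(x\xi_n,\xi_0)\quad(n\ge1).
\]
By Bessel's inequality $\f_n(x)=(\xi_n,x^*\xi_0)\to0$ for each
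$x\in M$. For a projection $p$ we have
$|\f_n(p)|^2\le\|p\xi_n\|^2\le2^n\psi(p)$, so $K\ll_p\psi$.

For $n\ge1$ the element $w_n=(1+v^n)e/\sqrt2$ satisfies $w_n^*w_n=e$,
so $p_n=w_nw_n^*$ is a projection. The vector $w_n^*\xi_k$ equals
$\xi_0/\sqrt2$ for $k\in\{0,n\}$ and is zero for all other $k$.
Consequently $\psi(p_n)=2^{-n-1}\to0$, while
$\f_n(p_n)=(w_n^*\xi_n,w_n^*\xi_0)=\frac12$.
\end{proof}

Together these give the characterization of Chetcuti and Hamhalter.

\begin{theorem}\label{main}
For a von Neumann algebra $M$, each of the following statements
implies the other two.
\begin{enumerate}
\item $M$ is finite.
\item For every locally convex space $X$, every relatively compact
$K\subset B_{ca}(M,X)$ and every $\psi\in M_*^+$, the relation
$K\ll_p\psi$ implies $K\ll_u\psi$.
\item For every weakly relatively compact $K\subset M_*$ and every
$\psi\in M_*^+$, the relation $K\ll_p\psi$ implies $K\ll_u\psi$.
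\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{finite} says that (i) implies (ii), and (iii) is the case
$X=\mathbb C$ of (ii). A weakly null sequence together with $0$ is
weakly compact, so (iii) implies (i) by Proposition~\ref{infinite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aarnes} J. F. Aarnes, \emph{The Vitali-Hahn-Saks theorem for
von Neumann algebras}, Math. Scand. \textbf{18} (1966), 87--92.

\bibitem{Akemann} C. A. Akemann, \emph{The dual space of an operator
algebra}, Trans. Amer. Math. Soc. \textbf{126} (1967), 286--302.

\bibitem{CH1} E. Chetcuti and J. Hamhalter, \emph{Vitali-Hahn-Saks
theorem for vector measures on operator algebras}, Q. J. Math.
\textbf{57} (2006), 479--493.

\bibitem{CH2} E. Chetcuti and J. Hamhalter, \emph{Noncommutative
Vitali-Hahn-Saks Theorem holds precisely for finite $W^*$-algebras},
arXiv:0711.0135 (2007).

\bibitem{Grothendieck} A. Grothendieck, \emph{Crit\`eres de
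compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J.
Math. \textbf{74} (1952), 168--186.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of
the Theory of Operator Algebras, Vol. II}, Academic Press, 1986.

\bibitem{Sakai} S. Sakai, \emph{On topologies of finite
$W^*$-algebras}, Illinois J. Math. \textbf{9} (1965), 236--241.

\bibitem{Saks} S. Saks, \emph{Addition to the note on some
functionals}, Trans. Amer. Math. Soc. \textbf{35} (1933), 965--970.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras I},
Springer, 1979.

\bibitem{Umegaki} H. Umegaki, \emph{Weak compactness in an operator
space}, K\=odai Math. Sem. Rep. \textbf{8} (1956), no.~4.

\end{thebibliography}

\end{document}
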